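\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Borel summation of stochastic Navier--Stokes equation]{On Borel summation of the stochastic Navier--Stokes equation around its unbiased approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unbiased (Wick) Navier--Stokes equation is the leading term of an expansion of the stochastic Navier--Stokes equation in the number of Malliavin contractions. The further terms solve a triangular system of linear deterministic Stokes problems. For two-dimensional flows with transport noise we prove that this expansion is Borel summable and that its sum gives exactly the moments and the Wiener chaos coefficients of the true solution. The data need be neither small nor smooth. The Borel integral converges for weak noise, and with Lindel\"of's convergence factor it represents the solution in the whole range of stochastic parabolicity. The expansion itself generically diverges, with Gevrey order exactly one. The main tool is a dimension-free maximum principle for the Kolmogorov equation with a complex diffusion coefficient.
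\end{abstract}
\maketitle

\section{Introduction}

We study the Navier--Stokes equation with It\^o transport noise of intensity $g$,\footnote{Repeated indices in products are summed.}
\begin{equation}\label{sns}
\begin{aligned}
\partial_t u&=\partial_i(a^{ij}\partial_j u)-(u,\nabla)u+\nabla P+f+\sqrt g\,[(\sigma_k,\nabla)u-\nabla\tilde P_k]\dot W^k,\\
u(0)&=w,\qquad \operatorname{div}u=0,
\end{aligned}
\end{equation}
together with its Wick version
\begin{equation}\label{wick}
\partial_t u=\partial_i(a^{ij}\partial_j u)-u^i\lozenge\partial_i u+\nabla P+f+\sqrt g\,[(\sigma_k,\nabla)u-\nabla\tilde P_k]\lozenge\dot W^k .
\end{equation}
Here $0\le t\le T$, and $x$ varies in the plane, in the two-dimensional torus, or in a bounded planar domain with the no-slip condition. The fields $\sigma_k$ are bounded and divergence free.

Equation \eqref{sns} was derived and solved by Mikulevicius and Rozovskii \cite{MR04,MR05}. In \cite{MR12} they introduced \eqref{wick} as an approximation. It is \emph{unbiased}: the mean of its solution solves the deterministic Navier--Stokes equation. Its Wiener chaos coefficients can be computed one after another. This paper answers the question of whether the solution of \eqref{sns} can be recovered from \eqref{wick} by successive corrections of the same triangular kind.

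Write the solution of \eqref{sns} as $u=\sum_\alpha g^{|\alpha|/2}U_\alpha\xi_\alpha$, where $(\xi_\alpha)$ is the Cameron--Martin basis. Let $A$, $B$ and $L_k$ be the Stokes operator, the projected convection term and the projected transport operators. The propagator of \cite{MR04,MR05} then reads
\begin{equation}\label{prop}
\begin{aligned}
\partial_tU_\alpha={}&-AU_\alpha+f1_{\alpha=0}+\sum_j\sqrt{\alpha_j}\,e_j^kL_kU_{\alpha-\varepsilon_j}\\
&-\sum_\gamma g^{|\gamma|}\sum_{\beta\le\alpha}c(\alpha,\beta,\gamma)B(U_{\beta+\gamma},U_{\alpha-\beta+\gamma}),
\end{aligned}
\end{equation}
where $c(\alpha,\beta,\gamma)^2=\binom\alpha\beta\binom{\beta+\gamma}\gamma\binom{\alpha-\beta+\gamma}\gamma$. The terms with $|\gamma|=n$ come from the $n$th term of the formula $uv=\sum_n\mathcal D^nu\lozenge\mathcal D^nv/n!$, in which $\mathcal D$ is the Malliavin derivative. Keeping only $\gamma=0$ gives the propagator of \eqref{wick}. Thus $g$ counts Malliavin contractions, and \eqref{prop} has a formal solution
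\begin{equation}\label{WM}
U_\alpha\sim\sum_{m\ge0}g^mU_\alpha^{(m)} .
\end{equation}
We call \eqref{WM} the \emph{Wick--Malliavin expansion}. Its leading term is the unbiased solution. Except for $U^{(0)}_0$, every coefficient solves a linear deterministic Stokes problem whose right-hand side is already known. The moments of $u$ have expansions of the same type.

We prove that these series are \emph{Borel summable}, and that their sums are the true chaos coefficients and moments (Theorem \ref{main}). For example, if $\cB(t,s)$ denotes the analytic continuation in $s$ of $\sum_mU_0^{(m)}(t)s^m/m!$, then
\begin{equation}\label{intro}
\E u(t)=\lim_{\epsilon\downarrow0}\frac1g\int_0^\infty e^{-s/g}s^{-\epsilon s}\cB(t,s)\,ds
\end{equation}
for every $g$ for which \eqref{sns} is stochastically parabolic. For small $g$ one may put $\epsilon=0$. The result holds at every Reynolds number, for square integrable initial velocities, and for noise as rough as that of Kraichnan. In this sense the triangular system is an exact solution of the moment closure problem for \eqref{sns}. A summation method is necessary: for generic data and noise, $|U_0^{(m)}(T)|=m^{m+o(m)}$ along a subsequence (Theorem \ref{div}).

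Approximations that keep the terms $|\gamma|\le Q$ in \eqref{prop} were introduced and tested numerically by Venturi, Wan, Mikulevicius, Rozovskii and Karniadakis \cite{VW}; see \cite{WR} for linear elliptic problems. They agree formally with \eqref{WM} through order $g^Q$. We make no claim about those nonlinear truncations. In the physics of turbulence, expansions like \eqref{WM} go back to Wyld \cite{Wy}; they are regarded as divergent and are resummed formally (see \cite{LP}). Borel summability is a theorem in constructive field theory \cite{EMS}, where one uses a Gibbs weight that remains integrable for complex coupling. An SPDE proof of asymptoticity for $\Phi^4_2$ is given in \cite{SZZ}. Borel summability is also known for small-time expansions of the heat equation \cite{LMS}, of some stochastic differential equations \cite{AS}, and of the deterministic Navier--Stokes equation \cite{CLT}. We know of no earlier result of this kind for the weak noise expansion of a stochastic fluid equation.

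Borel summability requires analyticity in a disc tangent to the imaginary $g$-axis. There is no Gibbs weight here. One also cannot simply make $g$ complex in \eqref{sns}, because complex solutions have no energy bound (in three dimensions they can blow up \cite{LS}). We continue the Kolmogorov equation instead. If $\psi$ is a holomorphic solution, then $\log|\psi|$ solves a Hamilton--Jacobi equation, as in Fleming's logarithmic transformation \cite{Fl}. For $\Re g>0$ and transport noise, its quadratic term has a favorable sign on functions of the imaginary part of the velocity. This gives a barrier, and hence a bound that is independent of the Galerkin dimension (Section \ref{complex}).

The argument relies on a pathwise energy bound and on the two-dimensional estimate of the convection term. It does not cover additive noise, or three-dimensional flows with the usual viscosity. The range of $g$ in which we can put $\epsilon=0$ in \eqref{intro} depends on the data.

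\subsection{Notation}
For Hilbert spaces $V\subset H\subset V'$ we write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$, and $\langle\cdot,\cdot\rangle$ for the duality. The energy norm is $\|v\|=\langle Av,v\rangle^{1/2}$, and $\|F\|_*=\sup_{\|v\|\le1}|\langle F,v\rangle|$. We put
\[
\|v\|_{X_t}^2=\sup_{s\le t}|v(s)|^2+\int_0^t\|v(s)\|^2ds,\qquad \|F\|_{Y}^2=\int_0^T\|F(s)\|_*^2ds .
\]
The space $X$ is $C([0,T],H)\cap L_2(0,T;V)$ with the norm of $X_T$. For a random element of $X$, $[v]_r=(\E\|v\|_X^r)^{1/r}$.

Multilinear maps, including $(\cdot,\cdot)$, are extended to the complexified spaces multilinearly, while norms are extended as Hermitian norms. A \emph{polynomial} on $H$ is a finite sum of continuous multilinear maps restricted to the diagonal. The letter $C$ denotes constants that may change from line to line. They never depend on the Galerkin dimension or on the order of an expansion, unless this is stated.

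\section{Wiener chaos and Borel summation}

\subsection{Wiener chaos}
Let $W=(W^k)_{k\ge1}$ be independent standard Wiener processes. Fix an orthonormal basis $e_j=(e_j^k)_{k\geq1}$ of $L_2(0,T;\ell_2)$ consisting of continuous functions. For a finitely supported multi-index $\alpha$ put
\[
\xi_\alpha=\prod_j\frac1{\sqrt{\alpha_j!}}H_{\alpha_j}\Big(\int_0^Te_j^k\,dW^k\Big),
\]
where $H_n$ are the Hermite polynomials. We denote the unit multi-indices by $\varepsilon_j$.

Fix $J\ge1$, and for $z\in\C^J$ let $h_z=\sum_{j\le J}z_je_j$. If $z$ is real and $F$ is a square integrable functional of $W$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
\E F\Big(W+\int_0^\cdot h_z\,dt\Big)=\sum_\alpha\E[F\xi_\alpha]\frac{z^\alpha}{\sqrt{\alpha!}} .
\end{equation}
The sum is over $\alpha$ supported in $\{1,\dots,J\}$.

\subsection{Borel summation}
For $g_0>0$ let $\mathcal C(g_0)=\{g\in\C:\Re(1/g)>1/g_0\}$. This is the open disc with diameter $(0,g_0)$. Functions in this subsection take values in a complex Hilbert space.

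\begin{theorem}[Nevanlinna and Sokal \cite{So}]\label{NS}
Let $\Phi$ be holomorphic in $\mathcal C(g_0)$ and suppose that
\begin{equation}\label{gev}
\Big|\Phi(g)-\sum_{j<m}a_jg^j\Big|\le C^{m+1}m!\,|g|^m,\qquad g\in\mathcal C(g_0),\ m\ge0 .
\end{equation}
Then $\cB(s)=\sum_ma_ms^m/m!$ converges near $0$ and continues analytically to a half-strip around $[0,\infty)$, where $|\cB(s)|\le C'e^{|s|/g_0}$. Moreover,
\begin{equation}\label{lap}
\Phi(g)=\frac1g\int_0^\infty e^{-s/g}\cB(s)\,ds,\qquad g\in\mathcal C(g_0).
\end{equation}
\end{theorem}

The next statement is an integral form of Lindel\"of's summation method (cf.\ \cite{Ha}). Its proof is in Appendix I.

\begin{lemma}\label{lind}
Suppose that $\Phi$ in Theorem \ref{NS} continues analytically along an interval $(0,g_*)$. Then
\begin{equation}\label{lin}
\Phi(g)=\lim_{\epsilon\downarrow0}\frac1g\int_0^\infty e^{-s/g}s^{-\epsilon s}\cB(s)\,ds,\qquad 0<g<g_* .
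\end{equation}
\end{lemma}

\section{Navier--Stokes equation with transport noise}

We work under the following assumptions.

\textbf{A1.} $V$ and $H$ are real separable Hilbert spaces and $V$ is dense in $H$. The operator $A:V\to V'$ is symmetric and positive, and the squared norm of $V$ is $|v|^2+\|v\|^2$.

\textbf{A2.} $B:V\times V\to V'$ is bilinear, $\langle B(u,v),v\rangle=0$, and
\[
|\langle B(u,v),v'\rangle|\le c_B\big(|u|\,\|u\|\,|v'|\,\|v'\|\big)^{1/2}\|v\| .
\]

\textbf{A3.} The operators $L_k:V\to H$ are linear, $(L_kv,v)=0$, and $\sum_k|L_kv|^2\le K\|v\|^2$ with $K>0$. The data $w\in H$ and $f\in Y$ are deterministic.

By antisymmetry, for real or complex arguments,
\begin{equation}\label{bil}
\begin{gathered}
\|B(u,v)\|_*\le C\big(|u|\,\|u\|\,|v|\,\|v\|\big)^{1/2},\\
\|B(u,v)\|_Y\le C\|u\|_X\|v\|_X,\qquad \|h_z^kL_kv\|_Y\le C|z|\,\|v\|_X .
\end{gathered}
\end{equation}

For $0\le g<2/K$ and $z\in\R^J$ consider the equation
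\begin{equation}\label{eq}
du=[-Au-B(u,u)+f+h_z^kL_ku]\,dt+\sqrt g\,L_ku\,dW^k,\qquad u(0)=w .
\end{equation}
We are interested in $z=0$; the parameter $z$ serves to generate chaos coefficients. Equation \eqref{eq} has a unique adapted solution $u^z$ with paths in $X$. This is standard: see \cite[Theorem 2.2]{MR05} for the plane, and \cite{LR} for the method of local monotonicity in the abstract case. The energy identity
\begin{equation}\label{en}
|u(t)|^2+\int_0^t\Big(2\|u\|^2-g\sum_k|L_ku|^2\Big)ds=|w|^2+2\int_0^t\langle f,u\rangle\,ds
\end{equation}
contains no martingale. Hence $\|u^z\|_X$ is bounded by a deterministic constant. We write $u=u^0$, and we denote by $\bar u$ the deterministic solution, for which $g=0$ and $z=0$.

\begin{remark}
1. For \eqref{sns}, $H$ and $V$ are the usual spaces of solenoidal fields, of mean zero on the torus. Let $(a^{ij}(x))$ be measurable, bounded, symmetric and uniformly positive. Assumption A2 is Ladyzhenskaya's inequality. Assumption A3 holds if $\operatorname{div}\sigma_k=0$ and $\sum_k(\sigma_k,\zeta)^2\le Ka^{ij}\zeta_i\zeta_j$ for all $\zeta\in\R^2$. With the best such $K$, the inequality $g<2/K$ is the condition of stochastic parabolicity.

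2. A Stratonovich equation of \emph{any} intensity $g$ has the form \eqref{eq}, with $A$ replaced by $A+\frac g2\sum_kL_k^*L_k$. The new constant in A3 is $K'=K/(1+gK/2)$, and $g<2/K'$. Our results therefore apply to it, the expansion being taken around the equation with eddy viscosity.
\end{remark}

\subsection{The Wick--Malliavin expansion}
Let $\lambda\in\C$ and $z\in\C^J$. Put $u_0=\bar u$, and for $n\ge1$ define $u_n=u_n(\lambda,z)$ by $u_n(0)=0$ and
\begin{equation}\label{hier}
\begin{aligned}
du_n={}&\Big[-Au_n-B(\bar u,u_n)-B(u_n,\bar u)-\sum_{0<j<n}B(u_j,u_{n-j})\\
&\quad+h_z^kL_ku_{n-1}\Big]dt+\lambda L_ku_{n-1}\,dW^k .
\end{aligned}
\end{equation}
These are linear equations, treated in Appendix II. The process $u_n$ is a homogeneous polynomial of degree $n$ in $(\lambda,z)$. The sum $\sum_nu_n$ solves \eqref{eq} formally, with $g=\lambda^2$. Put $v_n=u_n(1,0)$.

Let $\varphi$ be a polynomial on $H$ with values in a Hilbert space. Examples are $\varphi(u)=u$, the energy $|u|^2$, and the tensor powers $u^{\otimes d}$, whose expectations are the equal-time correlation functions. Let $\varphi_n$ be the coefficient of $\lambda^n$ in the formal series $\varphi(\sum_j\lambda^jv_j(T))$, and define
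\begin{equation}\label{coef}
a_{m,\alpha}=\E[\varphi_{2m+|\alpha|}\,\xi_\alpha] .
\end{equation}

Let $T_n(\lambda,z)$ be the part of degree $n$ in the formal series $\E\varphi(\sum_ju_j(T))$. For real $z$ and real $\lambda\ne0$, the process $u_j$ is $\lambda^jv_j$ evaluated at $W+\lambda^{-1}\int h_z\,dt$. By \eqref{CM},
\[
T_n(\lambda,z)=\sum_\alpha\E[\varphi_n\xi_\alpha]\,\lambda^{n-|\alpha|}\frac{z^\alpha}{\sqrt{\alpha!}} .
\]
On the other hand, $T_n$ is a polynomial, and it is even in $\lambda$ because $-W$ has the law of $W$. Thus $\E[\varphi_n\xi_\alpha]=0$ unless $n-|\alpha|$ is even and nonnegative, and
\begin{equation}\label{Tn}
T_n(\lambda,z)=\sum_{2m+|\alpha|=n}a_{m,\alpha}\,\lambda^{2m}\frac{z^\alpha}{\sqrt{\alpha!}} .
\end{equation}

\begin{remark}\label{tri}
Put $U_\alpha^{(m)}(t)=\E[v_{2m+|\alpha|}(t)\xi_\alpha]$. Take chaos coefficients in \eqref{hier} and use the product formula for the $\xi_\alpha$ (see \cite{MR12}). This gives
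\begin{align*}
\partial_tU_\alpha^{(m)}={}&-AU_\alpha^{(m)}+f1_{\alpha=0,m=0}+\sum_j\sqrt{\alpha_j}\,e_j^kL_kU^{(m)}_{\alpha-\varepsilon_j}\\
&-\sum_{|\gamma|+i+l=m}\ \sum_{\beta\le\alpha}c(\alpha,\beta,\gamma)B\big(U^{(i)}_{\beta+\gamma},U^{(l)}_{\alpha-\beta+\gamma}\big).
\end{align*}
So these are the coefficients in \eqref{WM}. The system is triangular with respect to $2m+|\alpha|$, and for $m=0$ it is the propagator of \eqref{wick}. The product formula also expresses every $a_{m,\alpha}$ through the $U^{(l)}_\beta(T)$ with $2l+|\beta|\le 2m+|\alpha|$.
\end{remark}

\subsection{An estimate by Catalan numbers}
Catalan numbers were used for Wick equations in \cite{KL,MR12}. They control the full expansion as well, provided the order of the moment is tied to the order of the term.

\begin{lemma}\label{cat}
There is a constant $C_1$, depending only on $c_B$, $K$ and a bound for $\|\bar u\|_X$, such that
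\[
[u_n]_r\le\big(C_1(|\lambda|\sqrt{nr}+|z|)\big)^n,\qquad n\ge1,\ r\ge2 .
\]
For $z=0$ this remains true if $\bar u$ and the $L_k$ are complex and the condition $(L_kv,v)=0$ is dropped.
\end{lemma}

\begin{proof}
Put $\ell=nr$, $\epsilon=|\lambda|\sqrt\ell+|z|$ and $\mu_j=[u_j]_{\ell/j}$ for $1\le j\le n$. By Proposition \ref{stokes} in Appendix II, \eqref{bil} and H\"older's inequality,
\[
\mu_1\le C\epsilon,\qquad \mu_j\le C\Big(\sum_{0<i<j}\mu_i\mu_{j-i}+\epsilon\mu_{j-1}\Big),\quad j\ge2 .
\]
After $\mu_1$ is replaced by $\mu_1+\epsilon$, the last term can be dropped. What remains is the recursion for the Catalan numbers, which are at most $4^j$. Hence $\mu_n\le(4C)^{n-1}(\mu_1+\epsilon)^n$. Skew-symmetry of $L_k$ was used only for the term with $h_z$.
\end{proof}

\section{Complex noise intensity}\label{complex}

In this section \eqref{eq} is replaced by one of the Galerkin approximations of Appendix II. Thus $H$ has finite dimension, $f$ is continuous in time, and A1--A3 hold with the original constants. We take $\varphi$ real-valued and nonzero.

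Fix $g_1\in(0,2/K)$ and define $\kappa\in(0,1/3)$ by $g_1K=2-6\kappa$. Write
\[
u=p+iq,\qquad g=\lambda^2,\qquad\lambda=\lambda_1+i\lambda_2,\qquad|\lambda_2|<\lambda_1<\sqrt{g_1},
\]
with $p,q\in H$. Then $\Re g=\lambda_1^2-\lambda_2^2>0$.

On holomorphic functions of $u$, the generator of \eqref{eq} is $\cL=\cL_1+\cL_2$, where
\begin{align*}
\cL_1\psi&=-(1-\kappa)D\psi\cdot Au+\frac g2\sum_kD^2\psi(L_ku,L_ku),\\
\cL_2\psi&=D\psi\cdot b(t,u),\qquad b(t,u)=-\kappa Au-B(u,u)+f(t)+h_z^k(t)L_ku .
\end{align*}
We also need the corresponding real operators, which act on smooth functions of $(p,q)$:
\[
\cG_1F=-(1-\kappa)DF\cdot Au+\frac12\sum_kD^2F(\lambda L_ku,\lambda L_ku),\qquad\cG_2F=DF\cdot b .
\]
Here $D$ is the real derivative. The operator $\cG_1$ is degenerate elliptic, and $\cG_i\psi=\cL_i\psi$ for holomorphic $\psi$.

\subsection{A Lyapunov function}
Let $Q(u)=\Re(u,u)=|p|^2-|q|^2$. Define
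\begin{gather*}
\Lambda=\frac{c_B^2}{\kappa^2}+\frac1\kappa,\qquad \cN_*=\frac\kappa{2\Lambda},\qquad
\rho(t)=\int_t^T\Big(1+\frac{\|f\|_*^2}\kappa+\frac K{\Lambda J}\sum_{j\le J}|e_j|_{\ell_2}^2\Big)ds,\\
\delta=\frac{\cN_*}4\exp\Big\{-\Lambda\Big(|w|^2+T+\frac{\|f\|_Y^2}\kappa+\frac K\Lambda\Big)\Big\}.
\end{gather*}
In the definition of $\delta$ we use the norms of the original data, which dominate those of the Galerkin data. Put
\begin{gather*}
\cN(t,u)=(|q|^2+\delta)\,e^{\Lambda(Q(u)+\rho(t))},\\
D_t=\{u:\ \Lambda(|q|^2+\delta)<\kappa,\ \cN(t,u)<\cN_*\}.
\end{gather*}

If $\Lambda(|q|^2+\delta)=\kappa$, then $\cN\ge\kappa e^{-\kappa}/\Lambda>\cN_*$. Thus the first inequality defining $D_t$ is strict on $\overline{D_t}$, and $\cN=\cN_*$ on $\partial D_t$. Since $\delta e^{\Lambda Q}\le\cN_*$ on $D_t$, all these sets lie in a ball whose radius is independent of the dimension. Let $M$ be the supremum of $|\varphi|$ on the ball of this radius in the original complexified space.

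For real $g<g_1$ and real $z$, identity \eqref{en} gives $|u^z(t)|^2\le|w|^2+\kappa^{-1}\int_0^t\|f\|_*^2ds$. Therefore
\begin{equation}\label{real}
\cN(t,u^z(t))\le\cN_*/4,\qquad\cN(t,\bar u(t))\le\cN_*/4 .
\end{equation}

Finally, put $c_0=\kappa\Lambda\delta/K$, $r_0=\sqrt{\delta/J}$ and
\[
\cO=\{\lambda^2:\ |\lambda_2|<\lambda_1<\sqrt{g_1},\ \lambda_2^2<\kappa c_0/3\}.
\]
The domain $\cO$ contains $(0,g_1)$. It also contains $\mathcal C(g_0)$ for $g_0=\min(g_1,\kappa c_0/3)$.

\begin{lemma}\label{lyap}
Let $g\in\cO$, $|z|\le r_0$ and $u\in\overline{D_t}$. Then
\begin{equation}\label{G2}
(\partial_t+\cG_2)\cN\le-\Lambda\delta/2 .
\end{equation}
If $\lambda_2\neq0$, the function
\[
Z(t,u)=\exp\Big\{-\frac{c_0}{\lambda_2^2}\Big(1-\frac{\cN(t,u)}{\cN_*}\Big)\Big\}
\]
satisfies $\cG_1Z\le0$, and there are real functions $\zeta_k(t,u)$ such that
\begin{equation}\label{dir}
DZ\cdot(cL_ku)=(\Im c)\,\zeta_k\qquad\text{for all }c\in\C .
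\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal E=e^{\Lambda(Q+\rho)}$. On $\overline{D_t}$ we have $\mathcal E\ge e^{-\kappa}>1/2$. Since $L_k$ is skew, $(L_ku,u)=0$ for complex $u$ as well. Hence
\begin{equation}\label{inv}
DQ\cdot(cL_ku)=0,\qquad D|q|^2\cdot(cL_ku)=2(\Im c)(L_kp,q).
\end{equation}
Likewise $\langle B(u,u),u\rangle=0$. Using A2 and A3 we obtain
\begin{align*}
\cG_2|q|^2&=-2\kappa\|q\|^2-2\langle B(q,p),q\rangle+2(\Im h_z^k)(L_kp,q)\\
&\le-\kappa\|q\|^2+(c_B^2/\kappa+1)|q|^2\|p\|^2+K|h_z|_{\ell_2}^2,\\
\cG_2Q&=-2\kappa\|p\|^2+2\kappa\|q\|^2+2\langle f,p\rangle\le-\kappa\|p\|^2+\|q\|^2+\|f\|_*^2/\kappa .
\end{align*}
Now
\[
(\partial_t+\cG_2)\cN=\mathcal E\big[\cG_2|q|^2+\Lambda(|q|^2+\delta)(\cG_2Q+\rho')\big].
\]
The terms with $\|p\|^2$ have a nonpositive sum by the choice of $\Lambda$. So do the terms with $\|q\|^2$, because $\Lambda(|q|^2+\delta)\le\kappa$. The terms with $f$ and $h_z$ are absorbed by $\rho'$, because $|h_z|_{\ell_2}^2\le(\delta/J)\sum_{j\le J}|e_j|_{\ell_2}^2$. What is left is at most $-\Lambda\delta\mathcal E$, and \eqref{G2} follows.

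Next, $K\lambda_1^2\le2-6\kappa$ gives
\begin{align*}
\cG_1|q|^2&=-2(1-\kappa)\|q\|^2+\sum_k|L_k(\lambda_2p+\lambda_1q)|^2\\
&\le-3\kappa\|q\|^2+\frac{3K}\kappa\lambda_2^2\|p\|^2\le-3\kappa\|q\|^2+\kappa\Lambda\delta\|p\|^2 .
\end{align*}
Since $\Lambda\delta\le\kappa/8$, we have $K|\Im g|\le\kappa$ in $\cO$. Thus
\begin{align*}
\cG_1Q={}&-2(1-\kappa)(\|p\|^2-\|q\|^2)+\Re g\sum_k(|L_kp|^2-|L_kq|^2)\\
&-2\Im g\sum_k(L_kp,L_kq)\ \le\ -3\kappa\|p\|^2+2\|q\|^2 .
\end{align*}
By the first identity in \eqref{inv}, no products of first derivatives appear in $\cG_1\cN$. Therefore
\[
\cG_1\cN=\mathcal E\big[\cG_1|q|^2+\Lambda(|q|^2+\delta)\cG_1Q\big]\le-2\kappa\Lambda\delta\,\mathcal E\|p\|^2 .
\]
Also $D\cN\cdot(cL_ku)=(\Im c)\,n_k$, where $n_k=2\mathcal E(L_kp,q)$ and
\[
\sum_kn_k^2\le4K\mathcal E^2|q|^2\|p\|^2\le4K\cN_*\mathcal E\|p\|^2 .
\]
Put $\mu=c_0/(\lambda_2^2\cN_*)$. Then \eqref{dir} holds with $\zeta_k=\mu Zn_k$, and
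\[
\cG_1Z=\mu Z\Big(\cG_1\cN+\frac{\mu\lambda_2^2}2\sum_kn_k^2\Big)\le\mu Z\mathcal E\|p\|^2(-2\kappa\Lambda\delta+2Kc_0)=0 .\qedhere
\]
\end{proof}

\subsection{The maximum principle}
The operator $\cL_1$ does not raise the degree of a polynomial. On polynomials, $e^{s\cL_1}$ is therefore a matrix exponential, and it is entire in $g$. For $g\in\cO$ define the barrier
\[
\Theta(t,u)=M\,(1-Z(t,u))^{-\vartheta},\qquad\vartheta=\frac{\lambda_2^2}{\lambda_1^2-\lambda_2^2},\qquad u\in D_t .
\]
For $\lambda_2=0$ we put $\Theta=M$. Then $\Theta$ is continuous in $(t,u,g)$, and it is a nondecreasing function of $\cN$.

\begin{lemma}\label{max}
Fix $t\in[0,T]$ and $g\in\cO$ with $\lambda_2\ne0$. If a polynomial $\chi$ satisfies $|\chi|\le\Theta(t,\cdot)$ on $D_t$, then so does $\chi_s=e^{s\cL_1}\chi$ for every $s\ge0$.
\end{lemma}

\begin{proof}
Put $S=\log\Theta(t,\cdot)$. If the statement is false, there are $\epsilon>0$ and $s_1>0$ such that
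\[
\log|\chi_s(u)|-S(u)-\epsilon s
\]
has a positive supremum on $[0,s_1]\times D_t$. The functions $\chi_s$ are bounded on this set, and $S\to\infty$ at $\partial D_t$. So the supremum is attained at a point with $s>0$, $u\in D_t$ and $\chi_s(u)\ne0$.

Near this point choose a holomorphic branch $l=\log\chi_s$ and put $F=\Re l$. We have
\[
\partial_sl=\cL_1l+\frac12\sum_k(Dl\cdot\lambda L_ku)^2 .
\]
Since $Dl\cdot v=DF\cdot v-i\,DF\cdot(iv)$, the real part of this equation is
\[
\partial_sF=\cG_1F+\frac12\sum_k\big[(DF\cdot\lambda L_ku)^2-(DF\cdot i\lambda L_ku)^2\big].
\]
At the maximum point, $\partial_sF\ge\epsilon$, $DF=DS$ and $D^2F\le D^2S$. Here $S=\log M-\vartheta\log(1-Z)$. Apply \eqref{dir} with $c=\lambda$ and with $c=i\lambda$. We get
\[
\epsilon\le\frac{\vartheta\,\cG_1Z}{1-Z}+\frac{\sum_k\zeta_k^2}{2(1-Z)^2}\big[\vartheta\lambda_2^2+\vartheta^2(\lambda_2^2-\lambda_1^2)\big].
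\]
The bracket vanishes by the choice of $\vartheta$, and $\cG_1Z\le0$ by Lemma \ref{lyap}. This is a contradiction.
\end{proof}

\subsection{The Kolmogorov equation}
Put
\[
\Gamma(g)=\exp\Big\{\frac4{c_0\Re(1/g)}\Big\}.
\]
This function is bounded on $\mathcal C(g_0)$.

\begin{proposition}\label{kolm}
There is a function $\psi(t,u;g,z)$, defined for $0\le t\le T$, $u\in D_t$, $g\in\cO$ and $|z|<r_0$, which is holomorphic in $(u,g,z)$, is $C^1$ in $t$, and solves
\[
\partial_t\psi+\cL\psi=0,\qquad\psi(T,\cdot)=\varphi .
\]
It satisfies
\begin{equation}\label{bound}
|\psi(t,u;g,z)|\le M\,\Gamma(g)\qquad\text{if }\cN(t,u)\le\cN_*/2 .
\end{equation}
For real $g$ and $z$ we have $\psi(0,w;g,z)=\E\varphi(u^z(T))$.
\end{proposition}

\begin{proof}
Take a uniform partition $t_j=j\Delta$ of $[0,T]$ and put $E_j(u)=u+\Delta\,b(t_j,u)$. Define $\psi^\Delta$ backwards in time by
\[
\psi^\Delta(T)=\varphi,\qquad\psi^\Delta(t_j)=e^{\Delta\cL_1}\big[\psi^\Delta(t_{j+1})\circ E_j\big].
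\]
These functions are polynomials in $(u,z)$ and are entire in $g$.

Let $\Delta$ be small, depending on the Galerkin approximation. By \eqref{G2}, Taylor's formula and compactness, $E_j$ maps $D_{t_j}$ into $D_{t_{j+1}}$ and
\[
\cN(t_{j+1},E_j(u))\le\cN(t_j,u).
\]
Initially $|\varphi|\le M\le\Theta(T,\cdot)$. Backward induction and Lemma \ref{max} now give
\begin{equation}\label{disc}
\big|e^{s\cL_1}[\psi^\Delta(t_{j+1})\circ E_j]\big|\le\Theta(t_j,\cdot)\quad\text{on }D_{t_j},\qquad0\le s\le\Delta .
\end{equation}
The case $\lambda_2=0$ follows by continuity in $g$.

By Cauchy's inequalities, all $u$-derivatives of the functions in \eqref{disc} are locally bounded, uniformly in $\Delta$. Hence
\[
\psi^\Delta(t_j)-\psi^\Delta(t_{j+1})=\Delta\,\cL(t_j)\psi^\Delta(t_{j+1})+O(\Delta^2)
\]
locally uniformly in $(t,u,g,z)$. The implied constant may depend on the dimension. By the theorems of Montel and Arzel\`a--Ascoli, a subsequence of the piecewise linear interpolants converges locally uniformly, together with its $u$-derivatives. The limit $\psi$ solves the equation and satisfies $|\psi|\le\Theta$.

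If $\cN\le\cN_*/2$, then $Z\le\exp(-c_0/2\lambda_2^2)\le2\lambda_2^2/c_0\le1/2$. Consequently
\[
\log\frac\Theta M\le2\vartheta Z\le\frac{4\lambda_2^4}{c_0\Re g}\le\frac{4|g|^2}{c_0\Re g}=\log\Gamma(g),
\]
which proves \eqref{bound}. The last assertion follows from \eqref{real} and It\^o's formula for $\psi(t,u^z(t))$.
\end{proof}

\section{Borel summability and divergence}

\subsection{Summability}
We return to the infinite-dimensional equation \eqref{eq} with $z=0$, and state the main result. Since $T$ is arbitrary, it describes the solution at every time.

\begin{theorem}\label{main}
Let A1--A3 hold. There is $g_0>0$ with the following property. Let $\varphi$ be a polynomial on $H$ with values in a Hilbert space, let $\alpha$ be a multi-index, and put
\[
\Phi_\alpha(g)=g^{-|\alpha|/2}\,\E[\varphi(u(T))\,\xi_\alpha],\qquad0<g<2/K .
\]
\begin{itemize}
\item[(i)] $\Phi_\alpha$ is real analytic on $(0,2/K)$ and extends holomorphically to $\mathcal C(g_0)$. There it satisfies \eqref{gev} with the coefficients $a_{m,\alpha}$ of \eqref{coef}.
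\item[(ii)] The series $\cB_\alpha(s)=\sum_ma_{m,\alpha}s^m/m!$ continues analytically to a half-strip around $[0,\infty)$, with at most exponential growth, and
\[
\Phi_\alpha(g)=\frac1g\int_0^\infty e^{-s/g}\cB_\alpha(s)\,ds,\qquad g\in\mathcal C(g_0).
\]
\item[(iii)] For every $g\in(0,2/K)$,
\[
\Phi_\alpha(g)=\lim_{\epsilon\downarrow0}\frac1g\int_0^\infty e^{-s/g}s^{-\epsilon s}\cB_\alpha(s)\,ds .
\]
\end{itemize}
\end{theorem}

We first compare the function of Proposition \ref{kolm} with the formal series \eqref{Tn}.

\begin{lemma}\label{rem}
In the setting of Section \ref{complex}, let $g=\lambda^2\in\cO$, $|z|<r_0$ and $N\ge1$. Then
\begin{equation}\label{taylor}
\Big|\psi(0,w;g,z)-\sum_{n<N}T_n(\lambda,z)\Big|\le C\,\Gamma(g)\big(C(|\lambda|\sqrt N+|z|)\big)^N .
\end{equation}
The constant depends on $\varphi$ only through its degree and the norms of its multilinear forms.
\end{lemma}

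\begin{proof}
Put $\epsilon=|\lambda|\sqrt N+|z|$, $\tilde u=\sum_{n=0}^Nu_n$ and $P_N(\lambda,z)=\E\varphi(\tilde u(T))$. Let $r=\max(4,2\deg\varphi)$ and $\theta=C_1\sqrt r\,\epsilon$. By Lemma \ref{cat},
\begin{equation}\label{mom}
[u_n]_r\le\theta^n,\qquad[u_n]_{2N/n}\le\theta^n,\qquad1\le n\le N .
\end{equation}
Below we choose a small $\eta\in(0,1)$, and then $\epsilon_0>0$ so small that $K\epsilon_0^2\le1/8$ and that $\theta\le\eta/4$ whenever $\epsilon\le\epsilon_0$.

\emph{Step 1.} On the balanced set $\{\epsilon\le\epsilon_0\}\subset\C^{1+J}$, \eqref{mom} gives $\E|\varphi(\tilde u(T))|^2\le C$. So the polynomial $P_N$ is bounded there by $C$. By Cauchy's inequality, its homogeneous part of degree $n$ is bounded everywhere by $C(\epsilon/\epsilon_0)^n$. For $n\le N$ this part is $T_n$.

If $\epsilon\ge\epsilon_0/2$, these bounds and \eqref{bound} already imply \eqref{taylor}. If $\epsilon\le\epsilon_0/2$, they give $|P_N-\sum_{n<N}T_n|\le C(\epsilon/\epsilon_0)^N$. It remains to compare $\psi(0,w)$ with $P_N$ in the second case.

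\emph{Step 2.} Let $u$ be the local solution of \eqref{eq} with complex $z$ and with $\lambda$ in place of $\sqrt g$. Put $v=u-\tilde u$ and
\[
\tau=T\wedge\inf\{t:\ |v(t)|\ge\eta\ \text{ or }\ \|\tilde u-\bar u\|_{X_t}\ge\eta\}.
\]
Up to time $\tau$ we have $|u-\bar u|\le2\eta$, so $u$ does not explode. The function $\cN$ is Lipschitz on bounded sets, uniformly in the dimension. By \eqref{real}, for small $\eta$ we therefore have
\begin{equation}\label{stay}
u(t)\in D_t,\qquad\cN(t,u(t))\le\cN_*/2,\qquad t\le\tau .
\end{equation}

Summing \eqref{hier} over $n$, we find
\begin{align*}
dv={}&[-Av-B(\tilde u,v)-B(v,\tilde u)-B(v,v)+h_z^kL_kv+F_N]\,dt\\
&+\lambda L_k(v+u_N)\,dW^k,
\end{align*}
where
\[
F_N=h_z^kL_ku_N-\sum_{i,j\le N,\ i+j>N}B(u_i,u_j).
\]
By \eqref{bil} and \eqref{mom},
\[
\E\|F_N\|_Y^2+\E\|u_N\|_X^2\le CN^4\theta^{2N}\le C(C\epsilon)^{2N}.
\]

Apply It\^o's formula to $|v|^2$ for $t\le\tau$. The term $B(v,v)$ contributes at most $C\eta\|v\|^2$, which is at most $\|v\|^2/4$ for small $\eta$. The It\^o correction is at most $(\|v\|^2+\|u_N\|^2)/4$. By \eqref{bil} and Young's inequality,
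\[
d|v|^2\le C\big(|\tilde u|^2\|\tilde u\|^2+|h_z|_{\ell_2}^2\big)|v|^2dt+C\big(\|F_N\|_*^2+\|u_N\|^2\big)dt+dm_t,
\]
where $m$ is a martingale. The integral over $[0,\tau]$ of the coefficient of $|v|^2$ is bounded by a deterministic constant. Multiplying by the corresponding exponential weight and taking expectations, we get
\begin{equation}\label{vtau}
\E|v(\tau)|^2\le C(C\epsilon)^{2N}.
\end{equation}
The second bound in \eqref{mom} and Chebyshev's inequality give
\[
\PP(\|\tilde u-\bar u\|_X\ge\eta)\le\sum_{n=1}^N\PP(\|u_n\|_X\ge2^{-n}\eta)\le N(2\theta/\eta)^{2N}.
\]
Together with \eqref{vtau}, this shows that $\PP(\tau<T)\le C(C\epsilon)^{2N}$.

\emph{Step 3.} The generator of the complex process $u$ is $\cG_1+\cG_2$, and it acts on $\psi$ as $\cL$. By \eqref{stay} and It\^o's formula, $\psi(0,w)=\E\psi(\tau,u(\tau))$. On $\{\tau=T\}$ both $u(T)$ and $\tilde u(T)$ lie in a fixed ball, on which $\varphi$ is Lipschitz. Using \eqref{bound} on $\{\tau<T\}$, we obtain
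\[
|\psi(0,w)-P_N|\le C\,\E|v(\tau)|+M\Gamma(g)\,\PP(\tau<T)+C\,\PP(\tau<T)^{1/2}.
\]
Since $\Gamma\geq1$, the right-hand side is at most $C\Gamma(g)(C\epsilon)^N$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}
Suppose first that $\varphi$ is real-valued. Choose $J$ so that $\alpha$ is supported in $\{1,\dots,J\}$, and fix $g_1<2/K$.

By Proposition \ref{kolm}, the functions $\psi(0,w;g,z)$ of the Galerkin approximations are holomorphic in $\cO\times\{|z|<r_0\}$. They are bounded by $M\Gamma(g)$, uniformly in the dimension. By Proposition \ref{gal} in Appendix II, they converge at real points to $\E\varphi(u^z(T))$. Vitali's theorem shows that they converge everywhere to a holomorphic function $\Phi(g,z)$ with $|\Phi|\le M\Gamma(g)$. The polynomials $T_n$ also converge, by Proposition \ref{gal}. Hence \eqref{taylor} holds for $\Phi$ and the $T_n$ of the original equation.

For real $g$ and $z$, the process $u^z$ is $u$ evaluated at $W+g^{-1/2}\int h_z\,dt$. By \eqref{CM},
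\[
\Phi_\alpha(g)=\frac1{\sqrt{\alpha!}}\,\partial_z^\alpha\Phi(g,0).
\]
Thus $\Phi_\alpha$ extends holomorphically to $\cO$. As $g_1<2/K$ is arbitrary, $\Phi_\alpha$ is real analytic on $(0,2/K)$.

Now take $g_1=1/K$ and $g_0=\min(g_1,\kappa c_0/3)$. This number does not depend on $\varphi$ or $J$. Let $g\in\mathcal C(g_0)$ and $N=2m+|\alpha|\ge1$. Apply Cauchy's inequality to \eqref{taylor} on the torus $|z_j|=c\sqrt{|g|}$, where $c>0$ is so small that $|z|<\min(r_0,\sqrt{|g|})$. By \eqref{Tn} and the boundedness of $\Gamma$ on $\mathcal C(g_0)$,
\[
\Big|\Phi_\alpha(g)-\sum_{j<m}a_{j,\alpha}g^j\Big|\le C|g|^{-|\alpha|/2}\big(C\sqrt{N|g|}\big)^N\le C^{m+1}m!\,|g|^m .
\]
The case $N=0$ is the bound $|\Phi|\le M\Gamma$. This proves (i) for real-valued $\varphi$.

For general $\varphi$, apply the result to $(\varphi(\cdot),y)$, with $y$ in the target space. The extension is linear in $y$, and all constants are uniform for $|y|\le1$. A bounded weakly holomorphic function is holomorphic, so (i) holds in general. Statements (ii) and (iii) follow from Theorem \ref{NS} and Lemma \ref{lind}. \qed

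\begin{corollary}
Let A1--A3 hold and $0<g<2/K$. Then
\[
u(T)=\sum_\alpha g^{|\alpha|/2}U_\alpha(T)\,\xi_\alpha\qquad\text{in }L_2(\Omega;H),
\]
where each $U_\alpha(T)$ is the sum, in the sense of Theorem \ref{main}(iii), of the series \eqref{WM} computed from the triangular system of Remark \ref{tri}. For each $\alpha$ there is $c>0$ such that, for small $g$, the partial sum with $\lfloor c/g\rfloor$ terms differs from $U_\alpha(T)$ by $O(e^{-c/g})$.
\end{corollary}

\begin{proof}
Take $\varphi(u)=u$ in Theorem \ref{main}, and use the Cameron--Martin expansion of $u(T)$. For the last statement, put $m=\lfloor c/g\rfloor$ in \eqref{gev} with $c\le1/(eC)$.
\end{proof}

\subsection{Generic divergence}
Consider \eqref{sns} on the torus $(\R/2\pi\mathbf Z)^2$, with $a^{ij}=\delta^{ij}$, $f=0$ and two noise fields $\sigma_1,\sigma_2$. Fix an integer $l\ge0$, and let $\Sigma$ be the Banach space of divergence-free fields of class $C^l$. The coefficients of the mean velocity are
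\[
a_m(w,\sigma_1,\sigma_2)=U_0^{(m)}(T)=\E v_{2m}(T)\in H .
\]
We call $\limsup_m\log|a_m|/(m\log m)$ the \emph{order} of the point $(w,\sigma_1,\sigma_2)$. By Lemma \ref{cat} it is at most one.

\begin{theorem}\label{div}
The order equals one on a residual subset of $H\times\Sigma^2$. In particular, the Wick--Malliavin expansion of the mean velocity generically has zero radius of convergence.
\end{theorem}

\begin{proof}
We pass from one example to the generic case by potential theory, as P\'erez-Marco did for normal forms \cite{PM}.

\emph{Step 1.} The linearized equation is uniquely solvable by Proposition \ref{stokes}. By the implicit function theorem in $X$, the solution $\bar u$ is therefore holomorphic in the initial value and in the viscosity near every real point. By induction in \eqref{hier} and by Lemma \ref{cat}, the $a_m$ are holomorphic near each point of $H\times\Sigma^2$, in a neighborhood independent of $m$, and $|a_m|\le(Cm)^m$ there.

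The points of order less than one form the union of the closed sets
\[
\mathcal F_j=\{|a_m|\le j^mm^{(1-1/j)m}\text{ for all }m\ge1\}.
\]
Take a real affine line in $H\times\Sigma^2$, with parameter $s$. Suppose that the order is less than one on a subset of positive measure. Then some $\mathcal F_j$ contains a compact subset $S$ of the line of positive measure, and $S$ is not polar. Let $I\supset S$ be any compact interval. The subharmonic functions $\log|a_m(s)|/(m\log m)$ are at most $1+o(1)$ on a connected complex neighborhood of $I$, and at most $1-1/j+o(1)$ on $S$. By the two-constants theorem \cite{Ra}, there is $\theta<1$ such that
\begin{equation}\label{sub}
|a_m(s)|\le m^{\theta m}
\end{equation}
for all large $m$, uniformly on a smaller complex neighborhood of $I$.

\emph{Step 2.} Let $\sigma_1,\sigma_2$ be the coordinate vectors and $w=sw_0$, where $w_0$ has vorticity $2\cos x_1+2\cos2x_2$. We show that the order is one for almost every $s$.

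By It\^o's formula, $u(t,x)=V(t,x+\sqrt g\,W_t)$, where $V$ is the deterministic solution with viscosity $\nu=1-g/2$. Hence
\[
\E u(T)=e^{gT\Delta/2}V(T).
\]
Each Fourier coefficient of the right-hand side is holomorphic in $(g,s)$ near $(0,0)$. By Theorem \ref{main}(i), its Taylor coefficients in $g$ are the Fourier coefficients of the $a_m(s)$.

Let $\omega_n(t)$ be the coefficient of $s^{n+1}$ in the Fourier mode $(n,2)$ of the vorticity of $V$. This term can only be formed from $n$ copies of the mode $(1,0)$ and one copy of $(0,2)$. Parallel modes do not interact. Therefore $\omega_0=e^{-4\nu t}$ and, for $n\ge1$,
\[
\dot\omega_n=-\nu(n^2+4)\,\omega_n+c_ne^{-\nu t}\omega_{n-1},\qquad\omega_n(0)=0,
\]
with $|c_n|=2\big(1-((n-1)^2+4)^{-1}\big)\ge1$. With $t_0=0$ and $t_{n+1}=T$, we get
\begin{gather*}
\omega_n(T)=c_1\cdots c_n\int_{0<t_1<\dots<t_n<T}e^{-\nu R}\,dt_1\cdots dt_n,\\
R=\sum_{j=0}^n(n-j+j^2+4)(t_{j+1}-t_j)\le(n^2+4)T .
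\end{gather*}
Multiply by $e^{-g(n^2+4)T/2}$ and expand in $g$. The coefficient of $s^{n+1}$ in the mode $(n,2)$ of the vorticity of $a_m(s)$ is
\[
b_{m,n}=c_1\cdots c_n\,\frac{(-1)^m}{2^mm!}\int_{0<t_1<\dots<t_n<T}e^{-R}\big((n^2+4)T-R\big)^m\,dt_1\cdots dt_n .
\]

The integrand is nonnegative. Restrict the integral to the set where $t_{j+1}-t_j<T/(2n^2)$ for $1\le j\le n$. This set has volume $(T/2n^2)^n$, and $R\le CnT$ on it. For large $n$,
\[
|b_{m,n}|\ge\Big(\frac T{2n^2}\Big)^ne^{-CnT}\,\frac{(n^2T/4)^m}{m!}.
\]
With $n=\lfloor m/\log m\rfloor$ this gives
\[
\log|b_{m,n}|\ge m\log m-2m\log\log m-Cm .
\]
If the order were less than one for a set of $s$ of positive measure, then \eqref{sub} would hold on a disc around $s=0$. Cauchy's inequality would give $|b_{m,n}|\le C^nm^{\theta m}$, a contradiction.

\emph{Step 3.} Fix a point of order one, which exists by Step 2. By Step 1, almost every point of any line through it has order one. So the points of order one are dense. Each closed set $\mathcal F_j$ therefore has empty interior, and their union is meagre.
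\end{proof}

\section{Appendix I. Lindel\"of summation}

\begin{proof}[Proof of Lemma \ref{lind}]
For a constant function, \eqref{lin} follows by dominated convergence. So we may assume $a_0=0$. Put $y=1/g$ and $\Psi(\zeta)=\Phi(1/\zeta)/\zeta$. By \eqref{lap}, $\Psi$ is the Laplace transform of $\cB$ in the half-plane $\Re\zeta>1/g_0$. By \eqref{gev}, $\Psi(\zeta)=O(|\zeta|^{-2})$ there. By assumption, $\Psi$ is also holomorphic near $[y,\infty)$.

Choose $y_1>\max(y,1/g_0)$. Let $\Upsilon$ be the line $\Re\zeta=y_1$, oriented upwards and indented to the left along a thin rectangle around $[y,y_1]$. Then $y$ lies to the right of $\Upsilon$, and $\Psi$ is holomorphic on $\Upsilon$ and to its right. Laplace inversion and Fubini's theorem give
\begin{gather*}
\int_0^\infty e^{-ys}s^{-\epsilon s}\cB(s)\,ds=\frac1{2\pi i}\int_\Upsilon\Psi(\zeta)\,k_\epsilon(y-\zeta)\,d\zeta,\\
k_\epsilon(v)=\int_0^\infty e^{-vs}s^{-\epsilon s}ds .
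\end{gather*}

For $\zeta\in\Upsilon$, the point $v=y-\zeta$ satisfies $|v|\ge c$ and $|\arg v|\le\pi-2\theta_0$, with fixed small $c,\theta_0>0$. In the sector $|\arg s|\le\pi/2-\theta_0$, the function $s^{-\epsilon s}$ decays faster than exponentially, and it is bounded uniformly in $0<\epsilon\le1$. Rotate the ray of integration within this sector so that $\Re(vs)\ge|v||s|\sin\theta_0$. This shows that $|k_\epsilon(v)|\le C/|v|$ and that $k_\epsilon(v)\to1/v$. By dominated convergence and Cauchy's formula, the limit of the integral is $\Psi(y)=g\Phi(g)$.
\end{proof}

\section{Appendix II. Stokes equation and Galerkin approximations}

Let $\bar u$ be a deterministic, possibly complex, element of $X$. For adapted $F$ and $G=(G_k)$ consider
\begin{equation}\label{lst}
dv=[-Av-B(\bar u,v)-B(v,\bar u)+F]\,dt+G_k\,dW^k,\qquad v(0)=0 .
\end{equation}
Write $\|G\|_{Y'}^2=\int_0^T\sum_k|G_k|^2dt$.

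\begin{proposition}\label{stokes}
Let $r\ge2$ and suppose that $\|F\|_Y,\|G\|_{Y'}\in L_r(\Omega)$. Then \eqref{lst} has a unique solution with paths in $X$, and
\[
[v]_r\le C\big((\E\|F\|_Y^r)^{1/r}+\sqrt r\,(\E\|G\|_{Y'}^r)^{1/r}\big).
\]
The constant depends only on $c_B$ and on a bound for $\|\bar u\|_X$.
\end{proposition}

\begin{proof}
By \eqref{bil}, Young's inequality and It\^o's formula,
\[
d|v|^2+\|v\|^2dt\le\Big(C|\bar u|^2\|\bar u\|^2|v|^2+C\|F\|_*^2+\sum_k|G_k|^2\Big)dt+dm_t .
\]
Here $m$ is a local martingale with $\langle m\rangle_T\le4\|v\|_X^2\|G\|_{Y'}^2$. Gronwall's inequality gives
\[
\|v\|_X^2\le C\big(\|F\|_Y^2+\|G\|_{Y'}^2+\sup_t|m_t|\big).
\]
The constant in the Burkholder--Davis--Gundy inequality in $L_{r/2}$ is $O(\sqrt r)$ (see \cite{CK}). So the $L_{r/2}$-norm of $\sup_t|m_t|$ is at most $C\sqrt r\,[v]_r(\E\|G\|_{Y'}^r)^{1/r}$. After localization, $[v]_r$ can be absorbed on the left. Existence and uniqueness follow from this estimate by the Galerkin method, as usual for linear equations.
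\end{proof}

We now specify the approximations. Regard $A$ as a self-adjoint operator in $H$. Choose an orthonormal basis in each of its spectral subspaces corresponding to $[2^j,2^{j+1})$, $j\in\mathbf Z$, and enumerate the union of these bases. Let $\Pi_n$ be the orthogonal projection on the span $H_n$ of the first $n$ vectors. Then $\|\Pi_nv\|\le\sqrt2\,\|v\|$, and $\Pi_nv\to v$ in $V$ for every $v\in V$.

The $n$th \emph{Galerkin approximation} of \eqref{eq} is obtained by restricting the forms of $A$, $B$ and $L_k$ to $H_n$. We replace $w$ by $\Pi_nw$, and $f$ by a time mollification $f^n$ with $\|f^n\|_Y\le\|f\|_Y$ and $f^n\to f$ in $Y$. Assumptions A1--A3 hold with the same constants. We mark the corresponding solutions by a superscript $n$.

\begin{proposition}\label{gal}
For real $z$ and $0\le g<2/K$ we have $\E\varphi(u^{z,n}(T))\to\E\varphi(u^z(T))$. Moreover, $T_j^n(\lambda,z)\to T_j(\lambda,z)$ for all $j$ and all complex $\lambda,z$.
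\end{proposition}

\begin{proof}
We omit the superscript $z$. The difference $d_n=u^n-\Pi_nu$ vanishes at $t=0$. In $H_n$ it solves the equation with drift
\[
-Ad_n-B(u^n,d_n)-B(d_n,\Pi_nu)+h_z^kL_kd_n+F_n
\]
and noise coefficients $\sqrt g\,(L_kd_n+L_k(\Pi_nu-u))$, where
\[
F_n=A(u-\Pi_nu)+B(u,u)-B(\Pi_nu,\Pi_nu)+h_z^kL_k(\Pi_nu-u)+f^n-f .
\]
By \eqref{en} and dominated convergence, $\E\|F_n\|_Y^2+\E\|u-\Pi_nu\|_X^2\to0$. Also,
\[
|\langle B(d_n,\Pi_nu),d_n\rangle|\le C|d_n|\,\|d_n\|\,\|u\| .
\]
Since $gK<2$, It\^o's formula gives
\[
d|d_n|^2+c\|d_n\|^2dt\le C\big(\|u\|^2|d_n|^2+\|F_n\|_*^2+\|u-\Pi_nu\|^2\big)dt+dm_t
\]
with $c>0$ and a martingale $m$. The integral $\int_0^T\|u\|^2dt$ is bounded by a deterministic constant. Using the weight $\exp(-C\int_0^t\|u\|^2ds)$, we get $\E|d_n(T)|^2\to0$. All the solutions are uniformly bounded in $H$, so the first statement follows. For $g=0$ and $z=0$ the same inequality gives $\bar u^n\to\bar u$ in $X$.

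Finally, $[u_j^n-u_j]_r\to0$ for all $r$, by induction on $j$. Indeed, $u_j^n-\Pi_nu_j$ solves \eqref{lst} in $H_n$, with $\bar u^n$ in place of $\bar u$. Its free terms tend to zero in every $L_r(\Omega)$, by \eqref{bil}, Lemma \ref{cat} and the induction hypothesis. Proposition \ref{stokes} completes the induction, and the second statement follows.
\end{proof}

\end{document}
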